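\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rH}{\mathrm H}
\newcommand{\rd}{\mathrm d}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\dR}{\mathrm{dR}}
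\newcommand{\MT}{\mathrm{MT}}
\newcommand{\PL}{\mathrm{PL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cores}{cor}
\newcommand{\CK}[3]{X(\cO_{#1}\otimes\bZ_p)_{#2,\PL,#3}}

\title[Polylogarithmic Chabauty--Kim loci via reciprocity]{Polylogarithmic Chabauty--Kim loci over imaginary quadratic fields via Artin reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Lüdtke described the polylogarithmic Chabauty--Kim loci for the integral points of $\bP^1\smallsetminus\{0,1,\infty\}$ over imaginary quadratic fields, using motivic Selmer schemes and the Galois action on $p$-adic period elements. We give a short proof of their theorem. The image of the localisation map is a linear space, and the equations in even depth express Artin reciprocity for a cyclotomic unit. The unconditional assertions need neither motives nor algebraic K-theory. The same argument recovers their roots-of-unity obstruction. For $\bQ(i)$ and $p=13$ we also remove the $p$-adic period conjecture from the hypotheses, which gives an unconditional counterexample to the $S_3$-symmetrised polylogarithmic form of Kim's Conjecture.
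\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solving the unit equation $x+y=1$ in the ring of $S$-integers $\cO_{F,S}$ of a number field~$F$ amounts to finding the $\cO_{F,S}$-points of
\[
X=\bP^1\smallsetminus\{0,1,\infty\}.
\]
The method of Kim \cite{Kim05} looks for these points among the zeros of $p$-adic iterated integrals. Let $p$ be a prime which splits completely in~$F$ and lies under no prime of~$S$, and let $\Pi_n$ be the depth-$n$ polylogarithmic quotient of the $\bQ_p$-pro-unipotent étale fundamental group of~$X$. The global and local Kummer maps form a commutative square
\[
\begin{tikzcd}[column sep=large]
X(\cO_{F,S}) \rar[hook] \dar["j"'] & \prod_{\fp\mid p}X(\bZ_p) \dar["j_p"] \\
\Sel_{S,n} \rar["\loc"] & \prod_{\fp\mid p}\rH^1_f(G_p,\Pi_n),
\end{tikzcd}
\]
where $\Sel_{S,n}$ is the Selmer scheme and $G_p$ is the absolute Galois group of~$\bQ_p$. The tuples which $j_p$ sends into the scheme-theoretic image of $\loc$ make up the \emph{polylogarithmic Chabauty--Kim locus} $\CK FSn$. One says that Kim's Conjecture \cite{BDKW18} holds for $\Pi_n$ if this locus is no larger than $X(\cO_{F,S})$.

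Throughout, $K$ is an imaginary quadratic field in which $p$ splits. Our purpose is to give a simpler proof of the following two theorems of Li and Lüdtke. Here $\log$ and $\Li_m$ are the $p$-adic logarithm and Coleman's polylogarithms. The $p$-adic period conjecture is recalled in \S\ref{sec:period}.

\begin{thm}[{Equations, \cite[Theorem~1.1]{LL26}}]
\label{thm:equations}
Let $1\leq n\leq\infty$. Every pair $(z_1,z_2)$ in $\CK K\emptyset n$ satisfies
\begin{gather}
\log(z_1)=\log(z_2)=\Li_1(z_1)=\Li_1(z_2)=0, \label{eq:depth-one}\\
\Li_m(z_1)+(-1)^m\Li_m(z_2)=0 \qquad (2\leq m\leq n). \label{eq:depth-m}
\end{gather}
Under the $p$-adic period conjecture, every solution of these equations in $X(\bZ_p)^2$ belongs to the locus.
\end{thm}

\begin{thm}[{Loci, \cite[Theorem~1.2]{LL26}}]
\label{thm:loci}
Let $S=\emptyset$.
\begin{enumerate}[label=(\alph*)]
\item For $K=\bQ(\zeta_3)$, Kim's Conjecture holds for $\Pi_{p-3}$.
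\item For $K\neq\bQ(\zeta_3)$ and $p\not\equiv1\bmod3$, it holds for $\Pi_1$.
\item For $K\neq\bQ(\zeta_3)$ and $p\equiv1\bmod3$, the set $X(\cO_K)$ is empty, whereas the $p$-adic period conjecture implies
\[
\CK K\emptyset\infty=\{(\zeta_6,\zeta_6^{-1}),(\zeta_6^{-1},\zeta_6)\},
\]
with $\zeta_6\in\bZ_p$ a primitive sixth root of unity.
\end{enumerate}
\end{thm}

Their obstruction for non-empty~$S$ follows in a few more lines.

\begin{thm}[{Roots of unity, \cite[Theorems~1.3 and~7.1]{LL26}}]
\label{thm:roots}
Suppose that $F\supseteq K$, that $S$ includes every prime of~$F$ over some rational prime~$l$, and that $p$ is odd. Assume the $p$-adic period conjecture. Let $\fp_1,\fp_2$ be the primes of~$K$ over~$p$ and let $\zeta\neq1$ be a root of unity in~$\bZ_p$. Then $\CK FS\infty$ contains the tuple with entry $\zeta$ at the primes over~$\fp_1$ and entry $\zeta^{-1}$ at the primes over~$\fp_2$. In particular, each projection of the locus contains all such~$\zeta$, and Kim's Conjecture fails for $\Pi_\infty$ once $p$ is large.
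\end{thm}

The two-element set in Theorem~\ref{thm:loci}(c) is stable under the automorphism group $S_3$ of~$X$. As explained in \cite[\S6.4]{LL26}, it therefore contradicts the conjecture of Corwin and Dan-Cohen \cite{CDC20,DC20} that the largest $S_3$-stable subset of the polylogarithmic locus consists of integral points. That contradiction depends on the period conjecture. Our proof reduces the dependence to a condition which can be checked by hand in an example. To our knowledge, the resulting counterexample is the first unconditional one.

\begin{thm}[An unconditional case]
\label{thm:unconditional}
For $K=\bQ(i)$ and $p=13$, Theorems~\ref{thm:equations}, \ref{thm:loci}(c) and~\ref{thm:roots} hold without the $p$-adic period conjecture.
\end{thm}

\subsection{The method and earlier work}

The proof in \cite{LL26} first replaces $\Sel_{S,n}$ by a motivic Selmer scheme, through a comparison theorem extending that of \cite{BKL}. The localisation map then becomes evaluation at two period elements of the mixed Tate motivic Lie algebra. These elements are shown to be exchanged by complex conjugation, and the sign of complex conjugation on each free generator is read off from Borel's computation of the ranks of K-groups. The motivic formalism is also the basis of the subsequent papers \cite{KLL26,CDCL26}.

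We work directly with the square above, and the proof has two steps.
\begin{enumerate}
\item Since $\cO_K^\times$ is finite, every Selmer class comes from the abelian subgroup $\bigoplus_m\bQ_p(m)$ of~$\Pi_n$. The image of $\loc$ is therefore a product of linear spaces, one for each~$m$.
\item For even~$m$, the two localisations of a class in $\rH^1(G_K,\bQ_p(m))$ add up to the localisation of a class over~$\bQ$. The latter is zero, by Artin reciprocity for the units $1+\zeta_{p^r}$ and because the Bernoulli number $B_m$ is non-zero.
\end{enumerate}
The equations for odd~$m$ need no global input, since they follow from~\eqref{eq:depth-one}. Thus the comparison theorem, the motivic Lie algebra and the Galois action on period elements are not needed at all. The unconditional assertions do not use the theorems of Borel and Soulé either. Motives and Borel's theorem occur only in Lemma~\ref{lem:period}, which translates the period conjecture into Galois cohomology.

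Several ingredients are due to others. The vanishing in step~(2) is known: it follows from the theorem of Soulé \cite{Sou79,Sou81} on which \cite{Kim05} relies. Our direct proof of it is the cyclotomic form of the reciprocity argument of Coates and Wiles \cite{CW77}; see also \cite[\S2]{BK90}, and \cite{NSW17} for the relation between their homomorphisms and polylogarithms. Selmer classes with values in the abelian subgroup are used, in motivic form, to produce points of the locus in \cite[Theorem~7.1]{LL26}, following an example in \cite[\S5]{CDC20}. In solving the equations we proceed as \cite{LL26} does: the depth-one calculation is from \cite[\S6.1]{BDKW18}, and the choice of the depth $p-3$ is from \cite{BKL}.

\subsection{Organisation of the paper}

Sections~\ref{sec:linear} and~\ref{sec:reciprocity} carry out the two steps, and Section~\ref{sec:integral} completes the proofs of Theorems~\ref{thm:equations} and~\ref{thm:loci}. The last two sections are supplements. Section~\ref{sec:roots} proves Theorems~\ref{thm:roots} and~\ref{thm:unconditional}. Section~\ref{sec:finite} proves the finiteness assertion of \cite[Theorem~1.4(c)]{LL26} without the Ax--Schanuel theorem. We do not revisit the rest of \cite[Theorems~1.4 and~1.5]{LL26}, which is largely computational. No result of \cite{LL26} is used in any proof.

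\section{Linearising the Chabauty--Kim diagram}
\label{sec:linear}

Since $X(\bZ_2)=\emptyset$, Theorems~\ref{thm:equations} and~\ref{thm:loci} are trivial for $p=2$. From now on $p$ is odd. All cohomology is continuous, and $n$ is finite unless stated otherwise.

\subsection{The polylogarithmic quotient}

Let $\pi$ be the $\bQ_p$-pro-unipotent étale fundamental group of $X_{\overline\bQ}$, based at the tangent vector $\vec1_0$. Let $e_0,e_1$ be the logarithms of the standard loops around $0$ and~$1$, and let $N$ be the kernel of the map $\pi\to\bQ_p(1)$ induced by $X\subseteq\bG_m$. By definition, $\Pi_n$ is the largest $n$-step nilpotent quotient of $\pi/[N,N]$. We use the following standard facts.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{fact:group}
(\cite[\S16]{Del89}.) The abelianisation of $\Pi_n$ is $\bQ_p(1)e_0\oplus\bQ_p(1)e_1$. Write $q_0,q_1\colon\Pi_n\to\bQ_p(1)$ for the two projections. The kernel $V_n$ of $q_0$ is abelian, and as a $G_\bQ$-module
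\[
V_n=\bQ_p(1)\oplus\bQ_p(2)\oplus\dots\oplus\bQ_p(n),
\]
with $m$-th summand spanned by $\ad(e_0)^{m-1}e_1$.

\item\label{fact:local}
(\cite[Example~3.9]{BK90}, and Tate's local duality and Euler characteristic formula.) For $m\geq1$, the space $\rH^1_f(G_p,\bQ_p(m))$ of crystalline classes is a line. For $m\geq2$ it is all of $\rH^1(G_p,\bQ_p(m))$, and $\rH^1(G_L,\bQ_p(m))=0$ for every finite extension $L$ of $\bQ_\ell$ with $\ell\neq p$.

\item\label{fact:coordinates}
(\cite[\S\S1--2]{Kim09}, \cite[Proposition~1.4]{Kim12}.) The non-abelian Bloch--Kato logarithm identifies $\rH^1_f(G_p,\Pi_n)$ with the de Rham form $\Pi_n^{\dR}$ of~$\Pi_n$. It is natural in the group and is the usual linear map for a vector group. The coefficients of the words $e_0,e_1,e_0e_1,\dots,e_0^{n-1}e_1$ identify $\Pi_n^{\dR}$ with $\bA^{n+1}$, and in these coordinates the local Kummer map is
\[
j_p(z)=(\log(z),\Li_1(z),\dots,\Li_n(z)).
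\]
\end{enumerate}

The element $\exp(\sum_m a_m\ad(e_0)^{m-1}e_1)$ of $\Pi_n^{\dR}$ has coordinates $(0,a_1,\dots,a_n)$. By naturality, the map $\rH^1_f(G_p,V_n)\to\rH^1_f(G_p,\Pi_n)$ is therefore
\begin{equation}
\label{eq:local-linear}
(v_1,\dots,v_n)\longmapsto(0,\lambda_1(v_1),\dots,\lambda_n(v_n)),
\end{equation}
where $\lambda_m\colon\rH^1_f(G_p,\bQ_p(m))\to\bQ_p$ is a linear isomorphism. The normalisation of $\lambda_m$ will play no role.

\subsection{The image of the localisation map}

Let $F$ and $S$ be as in the introduction. We index the primes over~$p$ by the set $I$ of embeddings $\iota\colon F\to\bQ_p$, and write $\loc_\iota$ for the corresponding restriction from $G_F$ to~$G_p$. A cohomology class of $G_F$ is \emph{Selmer} if it is crystalline at the primes over~$p$ and unramified at all other primes outside~$S$. This property is preserved by equivariant homomorphisms of coefficient groups. The Selmer classes in $\rH^1(G_F,\Pi_n(R))$, for $\bQ_p$-algebras~$R$, are the $R$-points of an affine $\bQ_p$-scheme $\Sel_{S,n}$ of finite type \cite{Kim05,Kim09}.

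The locus $\CK FSn$ is thus the set of $z\in X(\bZ_p)^I$ for which $j_p(z)$ lies in the Zariski closure of the image of
\[
\loc=(\loc_\iota)_\iota\colon\Sel_{S,n}\longrightarrow(\bA^{n+1})^I=(\bA^I)^{n+1}.
\]
This is the definition in \cite[\S2]{LL26}. For $n=\infty$ the coordinate rings are the direct limits of those in finite depth, so the locus is the intersection of the loci of finite depth.

\begin{defn}
For $m\geq1$, let $\Lambda_m\subseteq\bQ_p^I$ be the space of vectors $(\lambda_m(\loc_\iota v))_\iota$, where $v$ runs through the Selmer classes in $\rH^1(G_F,\bQ_p(m))$.
\end{defn}

For $m\geq2$ every class is Selmer, by~\ref{fact:local}. Then $\Lambda_m$ is independent of~$S$, and we also write $\Lambda_m(F)$. For $m=1$, Kummer theory identifies the Selmer classes with $\cO_{F,S}^\times\otimes\bQ_p$ and $\lambda_1$ with a non-zero multiple of~$\log$. Hence
\begin{equation}
\label{eq:Lambda-one}
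\Lambda_1\text{ is spanned by the vectors }(\log(\iota\alpha))_\iota\text{ with }\alpha\in\cO_{F,S}^\times.
\end{equation}

\begin{lemma}
\label{lem:fibre}
Put $\Lambda=0\times\Lambda_1\times\dots\times\Lambda_n$. For every finite extension $R$ of~$\bQ_p$, the image of $\{\xi\in\Sel_{S,n}(R):q_0\xi=0\}$ under $\loc$ is $\Lambda\otimes R$.
\end{lemma}

\begin{proof}
By the cohomology sequence of $1\to V_n\to\Pi_n\to\bQ_p(1)\to1$, a class $\xi$ satisfies $q_0\xi=0$ exactly when it is the image of some
\[
(v_1,\dots,v_n)\in\rH^1(G_F,V_n(R))=\bigoplus_{m=1}^n\rH^1(G_F,\bQ_p(m))\otimes R.
\]
If all $v_m$ are Selmer, so is~$\xi$. If $\xi$ is Selmer, so is $v_1=q_1\xi$, and the other $v_m$ are Selmer automatically. Now apply~\eqref{eq:local-linear} at each~$\iota$.
\end{proof}

\begin{prop}
\label{prop:linear}
Let $1\leq n\leq\infty$. A tuple $(z_\iota)_\iota\in X(\bZ_p)^I$ lies in $\CK FSn$ if
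\[
\log(z_\iota)=0\ \text{ for all }\iota,
\qquad\text{and}\qquad
(\Li_m(z_\iota))_\iota\in\Lambda_m\ \text{ for }1\leq m\leq n.
\]
When $\cO_{F,S}^\times$ is finite, these conditions are also necessary.
\end{prop}

\begin{proof}
We may take $n$ finite. The conditions say that $j_p(z)\in\Lambda$, and $\Lambda$ lies in the image of $\loc$ by Lemma~\ref{lem:fibre}. Suppose that $\cO_{F,S}^\times$ is finite. For every finite extension $R$ of $\bQ_p$ and every $\xi\in\Sel_{S,n}(R)$, we have $q_0\xi\in\cO_{F,S}^\times\otimes R=0$. By the lemma, $\loc$ maps all closed points of $\Sel_{S,n}$ into the linear subvariety~$\Lambda$. The closed points are dense, so $\Lambda$ is the closure of the image.
\end{proof}

\section{A reciprocity law in even depth}
\label{sec:reciprocity}

Choose primitive $p^r$-th roots of unity $\varepsilon_r$ for $r\geq1$, with $\varepsilon_{r+1}^p=\varepsilon_r$. Let $\Gamma=\Gal(\bQ_p(\mu_{p^\infty})/\bQ_p)$, with cyclotomic character~$\chi$, and let $\cU$ be the inverse limit of the groups $\bZ_p[\varepsilon_r]^\times$ under the norm maps. For each $u=(u_r)_r\in\cU$ there is a unique series $f_u\in\bZ_p[[T]]^\times$ with $f_u(\varepsilon_r-1)=u_r$ for all~$r$. The logarithmic derivative
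\[
\delta_m(u)=\Bigl(\frac{\rd}{\rd t}\Bigr)^{m}\log f_u(e^t-1)\Big|_{t=0}
\]
is a continuous homomorphism $\cU\to\bZ_p$, and $\delta_m(\gamma u)=\chi(\gamma)^m\delta_m(u)$ for $\gamma\in\Gamma$. For both facts see \cite{Col79} or \cite[\S13.7]{Was97}.

\begin{prop}
\label{prop:reciprocity}
For even $m\geq2$, the restriction map $\rH^1(G_\bQ,\bQ_p(m))\to\rH^1(G_p,\bQ_p(m))$ is zero.
\end{prop}

\begin{proof}
Let $G_\infty\subseteq G_p$ be the kernel of~$\chi$. Local class field theory gives an exact sequence of $\Gamma$-modules $0\to\cU\to G_\infty^{\ab}\to\widehat\bZ\to0$, with trivial action on~$\widehat\bZ$. Pick $\gamma\in\Gamma$ with $\chi(\gamma)^m\neq1$. The operator $\gamma-1$ is invertible on $\bQ_p(m)$. It kills the cohomology of the abelian group~$\Gamma$, so $\rH^*(\Gamma,\bQ_p(m))=0$, and it maps $G_\infty^{\ab}$ into~$\cU$. These two remarks show that the restriction maps
\[
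\rH^1(G_p,\bQ_p(m))\longrightarrow\Hom_\Gamma(G_\infty^{\ab},\bQ_p(m))\longrightarrow\Hom_\Gamma(\cU,\bQ_p(m))
\]
are isomorphisms. By~\ref{fact:local}, the last space is a line. It contains~$\delta_m$.

As $p$ is odd, $u=(1+\varepsilon_r)_r$ is an element of~$\cU$, with $f_u=2+T$. We have
\[
\delta_m(u)=\Bigl(\frac{\rd}{\rd t}\Bigr)^{m}\log(1+e^t)\Big|_{t=0}=(2^m-1)\frac{B_m}{m},
\]
which is non-zero because $m$ is even. So a local class is zero as soon as it vanishes at~$u$.

Now let $c\colon G_\bQ\to\bQ_p(m)$ be a cocycle, scaled to take values in $\bZ_p(m)$. Modulo $p^r$, it restricts to a character $c_r$ of $G_{\bQ(\varepsilon_r)}$. On a decomposition group at $\ell\neq p$, the cocycle $c$ is a coboundary by~\ref{fact:local}, so it vanishes on inertia. Thus $c_r$ is unramified away from~$p$. The field $\bQ(\varepsilon_r)$ has no real place and a single prime over~$p$, and $1+\varepsilon_r$ is a global unit. By Artin reciprocity, $c_r$ kills the local symbol of $1+\varepsilon_r$ at that prime. This symbol is the image of $u\in G_\infty^{\ab}$, so $c(u)\equiv0\bmod p^r$. As $r$ is arbitrary, $c(u)=0$.
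\end{proof}

\begin{cor}
\label{cor:sum}
For even $m\geq2$, the coordinates of every vector in $\Lambda_m(F)$ add up to zero.
\end{cor}

\begin{proof}
For $v\in\rH^1(G_F,\bQ_p(m))$, the double coset formula shows that $\sum_\iota\loc_\iota v$ is the restriction to $G_p$ of the corestriction $\cores_{F/\bQ}(v)$.
\end{proof}

\section{Integral points over imaginary quadratic fields}
\label{sec:integral}

Let $\iota_1,\iota_2$ be the embeddings of $K$ into~$\bQ_p$, and define the line
\[
D_m=\{(a,b)\in\bQ_p^2:a+(-1)^mb=0\}.
\]
Coleman's inversion formula \cite[Proposition~6.4]{Col82} states that $\Li_m(z)+(-1)^m\Li_m(z^{-1})=-\log(z)^m/m!$. For a root of unity $\zeta\neq1$ in $\bZ_p$ it gives
\begin{equation}
\label{eq:inversion}
(\Li_m(\zeta),\Li_m(\zeta^{-1}))\in D_m\qquad(m\geq1).
\end{equation}

\subsection{The role of the period conjecture}
\label{sec:period}

The period conjecture enters all three theorems only through the following condition on $K$ and~$p$.

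\begin{cond}
\label{cond}
$D_m\subseteq\Lambda_m(K)$ for all $m\geq2$.
\end{cond}

Let $U^{\MT}$ be the unipotent radical of the Tannaka group of mixed Tate motives over $\cO_{F,S}$ \cite{DG05}. It is a group scheme over~$\bQ$. For $\fp\mid p$, Chatzistamatiou and Ünver \cite{CU13} construct a point $\eta_\fp\in U^{\MT}(\bQ_p)$. The \emph{$p$-adic period conjecture} at~$\fp$ says that no non-zero element of $\cO(U^{\MT})$ vanishes at~$\eta_\fp$. (In \cite[\S5.4]{LL26} it is stated for $\eta_\fp^{-1}$, which is equivalent.) An extension $M$ of $\bQ(0)$ by $\bQ(m)$ has an off-diagonal matrix coefficient $f_M\in\cO(U^{\MT})$, which is zero only if $M$ splits. The main theorem of \cite{CU13} says that $f_M(\eta_\fp)$ is the Bloch--Kato logarithm of the $p$-adic realisation of~$M$, localised at~$\fp$.

\begin{lemma}
\label{lem:period}
If the period conjecture holds for some $F\supseteq K$, some $S$ and some $\fp\mid p$, then Condition~\ref{cond} holds.
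\end{lemma}

\begin{proof}
Let $m\geq2$. Put $E=\bQ$ if $m$ is odd and $E=K$ if $m$ is even. Extensions of $\bQ(0)$ by $\bQ(m)$ over~$E$ are unramified everywhere and are classified by $\mathrm K_{2m-1}(E)\otimes\bQ$ \cite[\S1]{DG05}. This space is non-zero \cite{Bor74}, so there is a non-split extension~$M$. By transfer, $M$ stays non-split over~$F$. Hence $f_M(\eta_\fp)\neq0$, and the class of $M$ in $\rH^1(G_E,\bQ_p(m))$ has non-zero localisation at the prime under~$\fp$. So $\Lambda_m(E)\neq0$.

For odd~$m$, restricting from $\bQ$ to $K$ gives a non-zero vector $(a,a)\in\Lambda_m(K)$, which spans~$D_m$. For even~$m$, the non-zero space $\Lambda_m(K)$ lies in the line $D_m$ by Corollary~\ref{cor:sum}, so equals it.
\end{proof}

\subsection{The equations}

\begin{lemma}[{cf.\ \cite[\S6.1]{BDKW18}}]
\label{lem:sixth}
In a field of characteristic zero, $z$ and $1-z$ are both roots of unity if and only if $z$ is a primitive sixth root of unity.
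\end{lemma}

\begin{proof}
If both are roots of unity, embed $\bQ(z)$ into~$\bC$. Then $1=|1-z|^2=2-z-z^{-1}$, that is, $z^2-z+1=0$. Conversely, this equation gives $1-z=z^{-1}$.
\end{proof}

Since $\Li_1(z)=-\log(1-z)$, the equations~\eqref{eq:depth-one} thus say that $z_1$ and $z_2$ are primitive sixth roots of unity.

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
The group $\cO_K^\times$ is finite, and so $\Lambda_1=0$. By Proposition~\ref{prop:linear}, the locus consists exactly of the solutions of~\eqref{eq:depth-one} with
\[
(\Li_m(z_1),\Li_m(z_2))\in\Lambda_m(K)\qquad(2\leq m\leq n).
\]
Such a pair satisfies~\eqref{eq:depth-m} for even~$m$ by Corollary~\ref{cor:sum}. It also has $z_2=z_1^{\pm1}$, so $\Li_m(z_1)=\Li_m(z_2)$ for odd~$m$ by~\eqref{eq:inversion}, and this is~\eqref{eq:depth-m} for odd~$m$. Conversely, \eqref{eq:depth-m} says that $(\Li_m(z_1),\Li_m(z_2))\in D_m$. Hence every solution lies in the locus under Condition~\ref{cond}, and in particular under the period conjecture.
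\end{proof}

\subsection{Solving the equations}

For $k\geq0$, let $\Li_{-k}(z)\in\bZ[z,(1-z)^{-1}]$ be the rational function with Taylor series $\sum_{a\geq1}a^kz^a$.

\begin{lemma}[Coleman]
\label{lem:measure}
Let $\zeta\neq1$ be a root of unity in~$\bZ_p$. There is a $\bZ_p$-valued measure $\mu$ on $\bZ_p^\times$ with
\begin{equation}
\label{eq:moments}
\int x^{-m}\,\rd\mu=(1-p^{-m})\Li_m(\zeta)\qquad\text{for all }m\in\bZ.
\end{equation}
Consequently, if $m,k\geq1$, if $p-1$ divides $m+k$, and if $\Li_{-k}(\zeta)\in\bZ_p^\times$, then $\Li_m(\zeta)\neq0$.
\end{lemma}

\begin{proof}
For $z\in X(\bZ_p)$, the rule $\mu_z(a+p^r\bZ_p)=z^a/(1-z^{p^r})$, where $0\leq a<p^r$, defines a $\bZ_p$-valued measure. For $m\geq1$, Coleman's formula (\cite{Col82}; see also the proof of \cite[Proposition~2.1]{Bes02}) reads
\[
\int_{\bZ_p^\times}x^{-m}\,\rd\mu_z=\Li_m(z)-p^{-m}\Li_m(z^p).
\]
It also holds for $m=-k\leq0$. Indeed, since $a^k\bmod p^r$ has period $p^r$ in~$a$, the Riemann sums satisfy
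\[
\frac1{1-z^{p^r}}\sum_{0<a<p^r,\ p\nmid a}a^kz^a\equiv\Li_{-k}(z)-p^k\Li_{-k}(z^p)\pmod{p^r}
\]
in $\bZ[[z]]$. Clearing denominators, which are units at each point of $X(\bZ_p)$, gives the same congruence at each such point. Taking $z=\zeta=\zeta^p$ yields~\eqref{eq:moments}. For the last assertion, integrate the congruence $x^{-m}\equiv x^k\bmod p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loci}]
All units of $\cO_K$ are roots of unity. By Lemma~\ref{lem:sixth}, $X(\cO_K)$ has two elements if $K=\bQ(\zeta_3)$ and is empty otherwise. If $p\not\equiv1\bmod3$, then $\bZ_p$ contains no primitive sixth root of unity, so \eqref{eq:depth-one} has no solution. This proves~(b).

Let $p\equiv1\bmod3$, which is automatic for $K=\bQ(\zeta_3)$. The solutions of~\eqref{eq:depth-one} are the pairs $(\zeta,\zeta)$ and $(\zeta,\zeta^{-1})$ with $\zeta=\zeta_6^{\pm1}$. Since $\zeta\not\equiv\pm1\bmod p$, the number
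\[
\Li_{-2}(\zeta)=\frac{\zeta(1+\zeta)}{(1-\zeta)^3}
\]
is a unit, so $\Li_{p-3}(\zeta)\neq0$ by Lemma~\ref{lem:measure}. Thus $(\zeta,\zeta)$ violates~\eqref{eq:depth-m} for the even number $m=p-3$. The two pairs $(\zeta,\zeta^{-1})$ satisfy~\eqref{eq:depth-m} for all~$m$, by~\eqref{eq:inversion}. Theorem~\ref{thm:equations} now gives~(c). It also shows, unconditionally, that the locus in depth $p-3$ has at most two elements. As the locus contains $X(\cO_K)$, this gives~(a).
\end{proof}

\section{Roots of unity and an unconditional counterexample}
\label{sec:roots}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Condition~\ref{cond} holds by Lemma~\ref{lem:period}. Put $z_\iota=\zeta$ if $\iota$ extends~$\iota_1$, and $z_\iota=\zeta^{-1}$ if $\iota$ extends~$\iota_2$. We check the hypotheses of Proposition~\ref{prop:linear}. Clearly $\log(z_\iota)=0$. By~\eqref{eq:inversion} the vector $(\Li_1(z_\iota))_\iota$ is constant, so it lies in $\Lambda_1$ by~\eqref{eq:Lambda-one} with $\alpha=l$. For $m\geq2$, \eqref{eq:inversion} and Condition~\ref{cond} provide a class over~$K$ with localisations $\Li_m(\zeta)$ and $\Li_m(\zeta^{-1})$. Its restriction to~$F$ shows that $(\Li_m(z_\iota))_\iota\in\Lambda_m(F)$.

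Finally, if $p-1$ exceeds the number of roots of unity in~$F$ and $\zeta$ has order $p-1$, then the tuple does not come from $X(\cO_{F,S})$.
\end{proof}

The next proof uses the point $i\in X(\bQ(i))$ to supply the classes that the period conjecture supplied above. Their non-vanishing is checked by congruences of Kummer's type.

\begin{proof}[Proof of Theorem~\ref{thm:unconditional}]
We must verify Condition~\ref{cond} for $K=\bQ(i)$ and $p=13$. The point $i$ of~$X$ is $S$-integral for $S=\{(1-i)\}$, and $q_0j(i)$ is the Kummer class of a root of unity, hence zero. By Lemma~\ref{lem:fibre}, the vector $(\Li_m(i),\Li_m(i^{-1}))$ lies in $\Lambda_m(K)$. It lies in $D_m$ by~\eqref{eq:inversion}. So it suffices to show that $\Li_m(i)\neq0$ in $\bQ_{13}$ for all $m\geq2$.

Write $\sec t+\tan t=\sum_kA_kt^k/k!$. The identity
\[
\sum_{k\geq0}\Li_{-k}(i)\frac{(-it)^k}{k!}=\frac{ie^{-it}}{1-ie^{-it}}=-\frac12+\frac i2(\sec t+\tan t)
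\]
gives $\Li_{-k}(i)=i^{k+1}A_k/2$ for $k\geq1$. The first of the tangent and secant numbers $A_k$ are as follows.
\begin{center}
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccc}
$k$ & 1&2&3&4&5&6&7&8&9&10&11\\ \hline
$A_k$ & 1&1&2&5&16&61&272&1385&7936&50521&353792\\
$A_k\bmod13$ & 1&1&2&5&3&9&12&7&6&3&10
\end{tabular}
\end{center}
None is divisible by~$13$, so Lemma~\ref{lem:measure} settles all $m$ with $12\nmid m$.

Let $m=12s$. We have $A_{12}=2702765=13\cdot207905$ and $207905\equiv9\bmod13$, so $\Li_{-12}(i)$ has valuation exactly~$1$. For $x\in\bZ_{13}^\times$, the binomial expansion in $x^{12}-1\in13\bZ_{13}$ gives
\[
x^{-12s}\equiv1-s(x^{12}-1)\pmod{13^2s\,\bZ_{13}},
\]
because $\binom{-s}{k}\in\frac sk\bZ$ and $13^k/k\in13^2\bZ_{13}$ for $k\geq2$. By~\eqref{eq:moments} with $m=0$, the measure $\mu$ has total mass zero. Integrating, we obtain
\[
(1-13^{-m})\Li_m(i)\equiv-s(1-13^{12})\Li_{-12}(i)\not\equiv0\pmod{13^2s\,\bZ_{13}}.\qedhere
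\]
\end{proof}

\section{Finiteness for a Galois-unstable prime}
\label{sec:finite}

The following statement is deduced in \cite[\S8.2]{LL26} from the Ax--Schanuel theorem, followed by a computation with differentials on an algebraic curve. That computation can be made on an analytic branch instead, and then no transcendence result is needed.

\begin{prop}
Let $S=\{\fl\}$, where $\fl\nmid p$ is a prime of~$K$ different from its complex conjugate. Then $\CK KS1$ is finite.
\end{prop}

\begin{proof}
Let $\alpha$ generate a positive power of~$\fl$. None of $\alpha$, $\bar\alpha$, $\alpha/\bar\alpha$ is a root of unity, so $a=\log(\iota_2\alpha)/\log(\iota_1\alpha)$ is defined and is neither $0$ nor~$1$. As $\Pi_1=\bQ_p(1)^2$, the image of $\loc$ is $\Lambda_1\times\Lambda_1$. By~\eqref{eq:Lambda-one}, the locus is given by
\[
\log(z_2)=a\log(z_1),\qquad\log(1-z_2)=a\log(1-z_1).
\]
It is compact, so if it is infinite it has a non-isolated point. Near that point, the first equation defines $z_2=\varphi(z_1)$ as a convergent power series, with $\varphi'(z)=a\varphi(z)/z$. The analytic function $\log(1-\varphi(z))-a\log(1-z)$ has a non-isolated zero, so it vanishes on a disc. Differentiating gives $\varphi'(z)=a(1-\varphi(z))/(1-z)$. Since $a\neq0$, the two formulas for $\varphi'$ force $\varphi(z)=z$. Then $a=\varphi'=1$, a contradiction.
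\end{proof}

\end{document}
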